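\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\def\forkindep{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\newcommand{\SP}{\mathrm{SP}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\gC}{{\mathfrak C}}

\usepackage{hyperref}

\begin{document}

\title{A Short Proof That $\le_{\SP}$ Can Have Infinitely Many Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

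\begin{abstract}
Let $T_{k,k-1}$ be the theory of the generic $(k-1)$-ary hypergraph without $k$-cliques. Shelah and Ulrich proved that every model of $\GCH$ has a forcing extension in which, for all $k \ge 3$, no simple theory with $<k$-type amalgamation lies $\le_{\SP}$-above $T_{k,k-1}$. In that extension $\le_{\SP}$ has infinitely many classes, and the top class consists of the non-simple theories. We give a shorter proof of the full theorem. One iteration handles all $k$ at once, and the necessary non-forking diagrams are read off from Skolem terms. As a by-product, all the separations are witnessed by $\aleph_2$-saturation, which is the least possible.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Introduction}

\begin{convention}
Theories are complete and countable, and have infinite models. Parameter sets and models of a theory $T$ are taken inside a monster model $\gC$ of $T$. Types need not be complete, and have the single free variable $x$ unless we say otherwise. A set of formulas which does not fork over some set is in particular consistent.
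\end{convention}

We are concerned with the following property, from \cite{Sh80}, and with the order it induces, in the form used in \cite{SU}.

\begin{definition}
1) For cardinals $\theta \le \lambda$, the statement $\SP_T(\lambda,\theta)$ says that each model of $T$ of cardinality $\lambda$ has a $\theta$-saturated elementary extension of the same cardinality.

\noindent
2) The pair $(\theta,\lambda)$ is \emph{nice} when $\theta$ is regular and $\theta \le \lambda = \lambda^{\aleph_0}$.

\noindent
3) We write $T_0 \le_{\SP} T_1$ when $\SP_{T_1}(\lambda,\theta)$ implies $\SP_{T_0}(\lambda,\theta)$ at every nice pair.
\end{definition}

Shelah \cite{Sh80, Sh90} showed that the stable theories form the bottom class of this order, that the non-simple theories belong to the top class, and that consistently nothing else does. Later, Malliaris and Shelah \cite{MS} used Hrushovski's clique-free hypergraphs to find infinitely many classes in Keisler's order. Shelah and Ulrich then obtained an analogue for $\le_{\SP}$ \cite[Theorem 5.4]{SU}: starting from $\GCH$, one can force that $T_{k,k-1} \nleq_{\SP} T$ whenever $3 \le k < \omega$ and $T$ is simple with $<k$-type amalgamation. Ulrich \cite{U18} carried their methods back to Keisler's order.

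The proof in \cite{SU}, which is the only one we know of, treats one $k$ at a time. For each $k$ it adds a generic hypergraph, iterates to obtain a forcing axiom at a cardinal $\theta_k$, and passes to $\SP$ through auxiliary principles $\SP^1$. The cardinals $\theta_k$ increase with $k$, and these iterations are then themselves iterated. We keep the idea of following a generic hypergraph by generic non-forking types, and simplify its execution in three ways.

First, we use one iteration for all $k$, with $\theta = \aleph_2$. The obstacle is that a forcing which helps the theories with weak amalgamation threatens the counterexamples of higher arity. We remove it by placing those counterexamples on larger cardinals, where the forcing is harmless because it is small (Lemma~\ref{small}). Our conditions are sets in the ground model, ordered by inclusion, and they are amalgamated by taking unions.

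Second, the non-forking diagram of models in \cite[Theorem 3.4]{SU} is built model by model, along a family of sets which must first be proved well-founded. We choose independent values for Skolem terms, and get all the models at once.

Third, we refute $\SP$ by exhibiting an omitted type. This makes the principles $\SP^1$ and their transfer lemmas unnecessary, and $k=3$ is no longer a separate case.

Several ingredients are taken from earlier work, and are reproved here. Labelling conditions by partial functions, the $\omega$-step argument in Lemma~\ref{iteration}(C), labelling types by isomorphism type, and diagonalizing along the cofinality of $\lambda$ all come from \cite{SU}. The proof of Theorem~\ref{forcing}(B) is a partite form of that of \cite[Theorem 5.1]{SU}. That argument goes back to \cite{MS} (see \cite[\S2]{U18}) and to the free set theorem of Kuratowski and Sierpi\'nski (see \cite{EHMR}). The induction in Theorem~\ref{diagram} is that of \cite[Lemma 3.3]{SU} and \cite[\S4]{U17}; compare \cite[XII.2]{Sh90}. That small iterands preserve large generic objects is a familiar device in the study of cardinal characteristics, as in \cite{Br}.

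\S\ref{background} lists the standard facts we use. \S\ref{forcingsec} constructs the forcing extension, and involves no model theory. \S\ref{diagrams} builds the non-forking diagrams, and \S\ref{amalgamation} uses them to label types. The main result, Theorem~\ref{main}, is deduced in \S\ref{conclusion}.

As in \cite{SU}, larger forcing conditions are stronger. The ground model is $V$.

\section{Background}\label{background}

We use the basic calculus of forking in simple theories \cite{Kim, KP}: monotonicity, finite character, existence, extension, symmetry and transitivity. Since theories are countable, local character says that for each type over a set $B$ there is a countable subset of $B$ over which it does not fork. The next fact is needed only for Example~\ref{examples}(A).

\begin{fact}[The independence theorem, \cite{KP}]\label{IT}
Let $T$ be simple, let $M$ be a model contained in $B_0$ and $B_1$, and let $B_0 \forkindep_M B_1$. If $p_0,p_1$ are complete types over $B_0,B_1$ which agree on $M$ and do not fork over $M$, then $p_0 \cup p_1$ does not fork over $M$.
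\end{fact}

Let $r \ge 2$. An \emph{$r$-graph} is a set with a collection of $r$-element subsets, called edges. A \emph{clique} in it is a set of $r+1$ vertices all of whose $r$-element subsets are edges. $T_{r+1,r}$ is the theory of the Fra\"{\i}ss\'e limit of the finite clique-free $r$-graphs.

\begin{fact}[\cite{Hr}]\label{hyper}
$T_{r+1,r}$ eliminates quantifiers, and the substructures of its models are the clique-free $r$-graphs. So a clique-free extension of $H \subseteq \gC$ by a new vertex $x$ describes a complete type over $H$. If $r \ge 3$, the theory is simple, and a complete type over $B$ forks over $A \subseteq B$ just when it has a realization in $B \setminus A$.
\end{fact}

A \emph{$\mu$-label} is a function into the cardinal $\mu$ whose domain has size at most $\aleph_1$. Labels are \emph{compatible} if their union is a function. The $\Delta$-system lemma (see \cite{Jech}) gives:

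\begin{fact}\label{delta}
If $\mu$ is infinite and $\mu^{\aleph_1} = \mu$, then a set of pairwise incompatible $\mu$-labels has size at most $\mu$.
\end{fact}

We also need the following result of \cite{Sh80}, whose short proof we recall.

\begin{theorem}\label{nonsimple}
If $T$ is not simple, then $T' \le_{\SP} T$ for every theory $T'$.
\end{theorem}

\begin{proof}
Let $(\theta,\lambda)$ be nice. If $\lambda^{<\theta} = \lambda$, a model of $T'$ of size $\lambda$ has only $\lambda$ types over subsets of size less than $\theta$. Realizing them all, and repeating $\theta$ times, gives $\SP_{T'}(\lambda,\theta)$.

Otherwise let $\sigma < \theta$ be least with $\lambda^\sigma > \lambda$, so that $\lambda^{<\sigma} = \lambda$. The tree property gives formulas $\varphi(\bar x,\bar a_\eta)$, for $\eta \in {}^{<\sigma}\lambda$, which are consistent along each branch and pairwise inconsistent at the immediate successors of each node. The branches yield $\lambda^\sigma$ pairwise inconsistent types in $\bar x$, each of size $\sigma$, over one model of size $\lambda$. So $\SP_T(\lambda,\theta)$ fails.
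\end{proof}

\section{The Forcing}\label{forcingsec}

From now on $r$ ranges over the integers $\ge 2$. Put
\[
\lambda_r = \aleph_{\omega_1 \cdot r}, \qquad \mu_2 = \aleph_2, \qquad \mu_{r+1} = \lambda_r^+, \qquad \lambda_\omega = \sup_r \lambda_r, \qquad \kappa = \lambda_\omega^{++}.
\]
Thus $\mu_2 < \lambda_2 < \mu_3 < \lambda_3 < \cdots$, and each $\lambda_r$ is a limit cardinal of cofinality $\omega_1$.

\begin{definition}
1) A \emph{closed family} on a set $Z$ is a set $Q \subseteq [Z]^{\le \aleph_1}$ which contains $\emptyset$ and is closed under unions of increasing sequences of length less than $\omega_2$.

\noindent
2) An \emph{$(r,\mu)$-labelling} of $Q$ assigns a $\mu$-label $F(a)$ to each $a \in Q$, so that $a_0 \cup \dots \cup a_{r-1} \in Q$ whenever $F(a_0),\dots,F(a_{r-1})$ are compatible. The $a_i$ need not be distinct.

\noindent
3) A closed family is \emph{good} if it has an $(r,\mu_r)$-labelling for every $r$.
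\end{definition}

Letting $\mu_r$ grow with $r$ is what allows one iteration to suffice, because of the following observation.

\begin{lemma}\label{small}
A closed family of size at most $\lambda_r^+$ with an $(r,\aleph_2)$-labelling is good.
\end{lemma}

\begin{proof}
For $2 \le j \le r$, the given labelling is a $(j,\mu_j)$-labelling. For $j > r$, the family has at most $\mu_j$ members, and we give them pairwise incompatible $\mu_j$-labels.
\end{proof}

Assume $\GCH$ for the rest of this section. Let $Z = {}^{<\omega}\lambda_\omega \times 2$, a set of size $\lambda_\omega$. For $p \subseteq \kappa \times Z$ write
\[
p(\alpha) = \{z : (\alpha,z) \in p\}, \qquad p\rest\alpha = p \cap (\alpha \times Z).
\]
We define forcing notions $P_\gamma$, for $\gamma \le \kappa$, by recursion. At each stage $\alpha < \kappa$ we pick a $P_\alpha$-name $\dot Q_\alpha$ for a good family on $Z$; the choice is specified later. The members of $P_\gamma$ are the sets $p \subseteq \gamma \times Z$ of size at most $\aleph_1$ such that
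\[
p\rest\beta \in P_\beta \quad\text{and}\quad p\rest\beta \Vdash p(\beta) \in \dot Q_\beta \qquad \text{for all } \beta < \gamma.
\]
The order is inclusion. Note that $p(\beta)$ is a set in $V$, and we omit its check.

\begin{lemma}\label{iteration}
Let $\gamma \le \kappa$.
\begin{itemize}
\item[(A)] If $\alpha \le \gamma$, $p \in P_\gamma$ and $p\rest\alpha \subseteq q \in P_\alpha$, then $p \cup q \in P_\gamma$. Hence $P_\alpha$ is a complete suborder of $P_\gamma$.
\item[(B)] $P_\gamma$ is closed under unions of increasing sequences of length less than $\omega_2$. Hence it adds no $\omega_1$-sequences of elements of $V$.
\item[(C)] For each $r$ there are a dense set $D \subseteq P_\gamma$ and $\mu_r$-labels $F(q)$, for $q \in D$, such that any $r$ members of $D$ with compatible labels have their union in $P_\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\gamma$.

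(A): The requirements at $\beta < \alpha$ hold because $q \in P_\alpha$. For $\alpha \le \beta < \gamma$, the set $(p \cup q)\rest\beta$ is a condition by induction. It extends $p\rest\beta$, so it forces $(p\cup q)(\beta) = p(\beta)$ into $\dot Q_\beta$.

(B): Let $q$ be the union of such a sequence $(p_\xi)$. For $\beta < \gamma$, the set $q\rest\beta$ is a condition by induction. It forces every $p_\xi(\beta)$, and hence their union $q(\beta)$, into the closed family $\dot Q_\beta$.

(C): For $\alpha < \gamma$ let $\dot F_\alpha$ name an $(r,\mu_r)$-labelling of $\dot Q_\alpha$. After renaming points, the domains of its labels are sets of ordinals, so the labels lie in $V$ by (B).

Given $p \in P_\gamma$, build conditions $p = p_0 \subseteq p_1 \subseteq \cdots$ so that whenever $p_n(\alpha) \ne \emptyset$, the condition $p_{n+1}\rest\alpha$ forces $\dot F_\alpha(p_n(\alpha))$ to be a specific label $f_{n,\alpha}$. To obtain $p_{n+1}$, treat the at most $\aleph_1$ relevant $\alpha$ in turn, using (A) to strengthen below $\alpha$ and (B) to take unions. Let $D$ be the set of all conditions $\bigcup_n p_n$ arising in this way. For each $q \in D$ fix one such sequence, and let $F(q)$ be the disjoint union of its labels:
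\[
F(q)(n,\alpha,\xi) = f_{n,\alpha}(\xi).
\]

Let $q^i = \bigcup_n p^i_n$, for $i < r$, be members of $D$ with compatible labels, and let $q = \bigcup_{i<r} q^i$. By induction on $\beta < \gamma$, it is enough to show that if $q\rest\beta \in P_\beta$, then $q \rest \beta$ forces $q(\beta) \in \dot Q_\beta$. For each $n$, this condition extends every $p^i_{n+1}\rest\beta$. So it forces that the nonempty sets among $p^0_n(\beta),\dots,p^{r-1}_n(\beta)$ have compatible labels, and hence that $\bigcup_{i<r} p^i_n(\beta) \in \dot Q_\beta$. These sets increase with $n$, and their union is $q(\beta)$.
\end{proof}

\begin{theorem}\label{forcing}
Assume $\GCH$. There is an $\aleph_2$-closed, $\aleph_3$-c.c.\ forcing notion $P$ which forces the following.
\begin{itemize}
\item[(A)] Every good family on a set of size at most $\lambda_\omega$ is the union of $\aleph_2$ subfamilies, each directed under inclusion.
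\item[(B)] For each $r$ there is $R \subseteq {}^r\lambda_r$ with this property. If $\mu < \lambda_r$ and $c : {}^r\lambda_r \to \mu$, then there are $v \in R$ and $w_0,\dots,w_{r-1} \in {}^r\lambda_r \setminus R$ such that $c(w_0) = \dots = c(w_{r-1})$, and each $w_i$ differs from $v$ only in coordinate $i$.
\end{itemize}
\end{theorem}

\begin{proof}
We take $P = P_\kappa$. Whatever names are used, it is $\aleph_2$-closed by Lemma~\ref{iteration}(B). It is $\aleph_3$-c.c.\ by Fact~\ref{delta} and Lemma~\ref{iteration}(C) with $r=2$. So it preserves cardinals and cofinalities.

Let $\dot Q_0$ name the family of partial functions from ${}^{<\omega}\lambda_\omega$ to $2$ of size at most $\aleph_1$. This family is good, as each member can serve as its own label. For $\beta < \kappa$, both $P_\beta$ and $[Z]^{\le\aleph_1}$ have size at most $\lambda_\omega^+$, so up to equivalence there are at most $\kappa$ many $P_\beta$-names for good families on $Z$. Such a family stays good at later stages, since no $\omega_1$-sequences from it are added. By the usual bookkeeping, we arrange that each of these names is used as $\dot Q_\alpha$ for $\kappa$ many $\alpha \ge \beta$. Let $G$ be $P$-generic.

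\smallskip
(A): Let $Q \in V[G]$ be such a family. We may assume that it is a family on $Z$, and that its labellings use only labels with domains contained in $\lambda_\omega^+$. Then $Q$ and its labellings are coded by a subset of a ground model set of size $\lambda_\omega^+$. By the chain condition they lie in $V[G \cap P_\beta]$ for some $\beta < \kappa$, and $Q$ is good there. So $Q$ has a $P_\beta$-name $\dot Q$ which is forced to be a good family on $Z$. In $V$, fix a set $S$ of $\aleph_2$ stages $\alpha \ge \beta$ at which $\dot Q$ is used.

For $\alpha \in S$, the set $\{p(\alpha) : p \in G\}$ is a directed subfamily of $Q$. Suppose that $p \in P$ forces $a \in \dot Q$, where $a \in V$. Then so does $p\rest\beta$. Since $|p| \le \aleph_1$, there is $\alpha \in S$ with $p(\alpha) = \emptyset$, and then $p \cup (\{\alpha\} \times a)$ is a condition by Lemma~\ref{iteration}(A). By genericity, our $\aleph_2$ subfamilies cover $Q$.

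\smallskip
(B): Let $R$ be the set of $v \in {}^r\lambda_r$ such that $(v,1) \in p(0)$ for some $p \in G$. We argue in $V$. Suppose $p$ forces $\dot c : {}^r\lambda_r \to \mu$, where $\mu < \lambda_r$. Increasing $\mu$, we may take it to be a successor cardinal $\ge \mu_r$, so that $\mu^{\aleph_1} = \mu$. For $i < r$ choose $A_i \subseteq \lambda_r$ of size $\mu^{+(i+1)}$, avoiding the ordinals which occur in $\dom p(0)$. Let $B = \prod_{i<r} A_i$.

Take $D$ and $F$ from Lemma~\ref{iteration}(C). For each $v \in B$ choose $p_v \in D$ which extends $p$, has $(v,0) \in p_v(0)$, and decides $\dot c(v)$. Extend $F(p_v)$ to a $\mu$-label $f_v$ by sending one new point, the same for all $v$, to the decided value.

A \emph{line in direction $i$} is a subset of $B$ obtained by fixing all coordinates but the $i$th. Each line $\ell$ has a subset $K_\ell$ of size at most $\mu$ such that
\begin{equation}\label{predense}
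\begin{gathered}
\text{every $\mu$-label which extends some $f_v$ with $v \in \ell$}\\
\text{is compatible with some $f_w$ with $w \in K_\ell$.}
\end{gathered}
\end{equation}
Indeed, take a maximal pairwise incompatible set of such labels. It has size at most $\mu$ by Fact~\ref{delta}. For each of its members $f$, put into $K_\ell$ one $w \in \ell$ with $f_w \subseteq f$. Now let
\[
X_\ell = B \cap \bigcup_{w \in K_\ell} \dom p_w(0),
\]
a set of size at most $\mu$.

We choose $v \in B$ so that $v \notin X_\ell$ for every line $\ell$ through $v$, starting with the last coordinate. Suppose $v(j)$ has been chosen for $j > i$. At most $\mu^{+i}$ lines in direction $i$ have these later coordinates, so their sets $X_\ell$ contain at most $\mu^{+i}$ points altogether. Let $v(i) \in A_i$ differ from the $i$th coordinate of each of these points.

Let $\ell_i$ be the line through $v$ in direction $i$. By \eqref{predense}, we can successively choose $w_i \in K_{\ell_i}$ so that $f_{w_i}$ is compatible with $f_v \cup \bigcup_{j<i} f_{w_j}$. Then $q = \bigcup_{i<r} p_{w_i}$ is a condition extending $p$. It forces that the $w_i$ lie outside $R$ and have the same value under $\dot c$. By the choice of $v$ we have $v \notin \dom q(0)$. Adding $(v,1)$ to $q(0)$ therefore gives a condition which also forces $v \in R$.
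\end{proof}

\section{Non-Forking Diagrams}\label{diagrams}

In this section $T$ is simple. We use the following notion from \cite{SU}.

\begin{definition}
Let $\mathcal P$ be a collection of sets which is closed under subsets. A \emph{non-forking diagram of models} is a system $(M_s : s \in \mathcal P)$ of elementary submodels of $\gC$, increasing with $s$, such that
\[
\bigcup_i M_{s_i} \ \forkindep_{\bigcup_{i,j} M_{s_i \cap t_j}} \ \bigcup_j M_{t_j}
\]
for all finite sequences $(s_i)$ and $(t_j)$ from $\mathcal P$.
\end{definition}

Let $A \subseteq \gC$ be infinite and let $C \subseteq A$ be countable. List $A$ as $(a_\alpha : \alpha < \nu)$, with $C \subseteq \{a_\alpha : \alpha < \omega\}$. For each parameter-free formula $\varphi(y,z_1,\dots,z_n)$, where $n \ge 0$, take an $n$-ary function symbol $f_\varphi$. Let $W$ be the set of formal terms built from the ordinals $\alpha < \nu$ with these symbols. Well-order $W$ by $<_*$, beginning with $\nu$ in its usual order and placing each term after its proper subterms.

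We attach to each $t \in W$ an element $a_t \in \gC$ and a countable set $b(t)$ of earlier terms. Writing $a_U = \{a_t : t \in U\}$, we require
\begin{equation}\label{free}
a_t \ \forkindep_{a_{b(t)}} \ \{a_{t'} : t' <_* t\}.
\end{equation}
\begin{itemize}
\item If $t$ is an ordinal, then $a_t$ is already given, and local character provides $b(t)$.
\item If $t = f_\varphi(t_1,\dots,t_n)$, put $b(t) = \{t_1,\dots,t_n\}$. By existence and extension, choose $a_t$ to satisfy \eqref{free}, and also $\varphi(y,a_{t_1},\dots,a_{t_n})$ if this formula is consistent.
\end{itemize}
Different terms may receive the same value.

Call $U \subseteq W$ \emph{$b$-closed} if $b(t) \subseteq U$ for all $t \in U$. Let $\supp(t)$ be the set of ordinals in the least $b$-closed set containing $t$. It is countable, and includes the ordinals occurring in $t$. For $Y \subseteq \nu$ put
\[
W(Y) = \{t \in W : \supp(t) \subseteq Y \cup \omega\}, \qquad M(Y) = a_{W(Y)}.
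\]

\begin{theorem}\label{diagram}
$(M(Y) : Y \subseteq \nu)$ is a non-forking diagram of models, and $C \subseteq M(\emptyset)$.
\end{theorem}

\begin{proof}
Each $W(Y)$ is closed under the function symbols, so $M(Y) \preceq \gC$ by the Tarski--Vaught test. Since $\omega$ is $b$-closed, $C \subseteq M(\emptyset)$. Also $W(Y) \cap W(Y') = W(Y \cap Y')$, and any union of sets $W(Y)$ is $b$-closed. So it is enough to show, for all $b$-closed $U$ and $U'$, that
\[
a_{U \cap I} \ \forkindep_{a_{U \cap U' \cap I}} \ a_{U' \cap I}
\]
for each initial segment $I$ of $W$, including $W$ itself.

We use induction on $I$. Limit steps follow from finite character. Let $I = J \cup \{t\}$, where $t$ is the last element of $I$. If $t \notin U \cup U'$ nothing changes, so by symmetry assume $t \in U$. Then $b(t) \subseteq U \cap J$, and \eqref{free} gives $a_t \forkindep_{a_{U \cap J}} a_{U' \cap J}$. By transitivity and the statement for $J$,
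\[
a_{U \cap I} \ \forkindep_{a_{U \cap U' \cap J}} \ a_{U' \cap J}.
\]
If $t \notin U'$, this is the statement for $I$. If $t \in U'$, move $a_t$ from the left side into the base, after which it may be added to the right side.
\end{proof}

\section{Amalgamation Properties}\label{amalgamation}

The next definition is that of \cite[\S4]{SU}. We allow $n$ and $m$ to be any finite sets, which is only a change of indexing.

\begin{definition}\label{typeAP}
1) For nonempty $\Lambda \subseteq {}^n m$, let $\mathcal P_\Lambda = \{\eta\rest u : \eta \in \Lambda,\ u \subseteq n\}$, where functions are identified with their graphs. Let $\overline M = (M_u : u \subseteq n)$ be a non-forking diagram of models. A \emph{$(\Lambda,\overline M)$-array} consists of a non-forking diagram of models $(N_\sigma : \sigma \in \mathcal P_\Lambda)$ and isomorphisms $\pi_\sigma : M_{\dom\sigma} \to N_\sigma$, with $\pi_\sigma \subseteq \pi_\tau$ whenever $\sigma \subseteq \tau$.

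\noindent
2) A simple theory has \emph{$<k$-type amalgamation} if the following holds for every such array with $|\Lambda| < k$. If $p$ is a complete type over $M_n$ which does not fork over $M_\emptyset$, then $\bigcup_{\eta \in \Lambda} \pi_\eta(p)$ does not fork over $N_\emptyset$.
\end{definition}

We will apply the main theorem to two examples, both from \cite{SU}.

\begin{example}\label{examples}
(A) All simple theories have $<3$-type amalgamation.

\noindent
(B) If $k \ge 3$, then $T_{k+1,k}$ has $<k$-type amalgamation.
\end{example}

\begin{proof}
Take an array and a type $p$ as in the definition, and write $p_\eta = \pi_\eta(p)$. No $p_\eta$ forks over $N_\emptyset$. For $\eta,\eta' \in \Lambda$, the models $N_\eta$ and $N_{\eta'}$ are independent over the model $N_{\eta \cap \eta'}$, which is therefore their intersection. The types $p_\eta$ and $p_{\eta'}$ agree on it. Now (A) follows from Fact~\ref{IT} and transitivity.

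For (B) we use Fact~\ref{hyper}. If $a \in M_\emptyset$ realizes $p$, then $\pi_\emptyset(a) \in N_\emptyset$ realizes every $p_\eta$, and we are done. Otherwise $p$ has no realization in $M_n$. Add a new vertex $x$ to $\bigcup_\eta N_\eta$, with just the edges that some $p_\eta$ asserts. It suffices to check that no clique $\{x\} \cup e$ appears. The $k$-element set $e$ could not lie in a single $N_\eta$, since $p_\eta$ is consistent. Choose a point of $e \setminus N_\eta$ for each $\eta$, and a $(k-1)$-element set $d \subseteq e$ containing these points. Then $d$ lies in no $N_\eta$, so $\{x\} \cup d$ is not an edge.
\end{proof}

For $T$ simple and $C \subseteq A$, let $\Gamma(A,C)$ be the set of types over $A$ of size at most $\aleph_1$ which do not fork over $C$. By finite character, it is a closed family on the set of formulas over $A$.

\begin{theorem}\label{labelling}
Assume $2^{\aleph_1} = \aleph_2$, and let $T$ be simple with $<(r+1)$-type amalgamation. If $A$ is infinite and $C \subseteq A$ is countable, then $\Gamma(A,C)$ has an $(r,\aleph_2)$-labelling.
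\end{theorem}

\begin{proof}
We use the notation of \S\ref{diagrams}, and let maps between sets of ordinals act on terms by substitution.

Given $p \in \Gamma(A,C)$, choose a $b$-closed set $s$ of size at most $\aleph_1$ such that $\omega \subseteq s \subseteq \nu$ and $p$ is over $a_s$. Then $W(s)$ is the set of all terms built from $s$. Extend $p$ to a complete type $p^*$ over $M(s)$ which does not fork over $C$. Let $e : \delta \to s$ be the increasing enumeration of $s$. The \emph{shape} of $p$ consists of:
\begin{itemize}
\item the ordinal $\delta < \omega_2$;
\item the relation $\{(\xi,\zeta) : e(\xi) \in b(e(\zeta))\}$ on $\delta$;
\item the set of all $(\varphi,t_1,\dots,t_j)$ such that $\varphi$ is a parameter-free formula, $t_1,\dots,t_j$ are terms built from $\delta$, and $\varphi(x,a_{e(t_1)},\dots,a_{e(t_j)}) \in p^*$.
\end{itemize}
There are at most $2^{\aleph_1} = \aleph_2$ shapes. Let $F(p)$ be the function on $s$ which sends $e(\xi)$ to the pair consisting of $\xi$ and the shape of $p$. Coding these pairs by ordinals, we regard $F(p)$ as an $\aleph_2$-label.

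Suppose $F(p_0),\dots,F(p_{r-1})$ are compatible, and let $s_i, p_i^*, e_i$ be the objects chosen for $p_i$. Since $0$ belongs to every $s_i$, the shapes are equal. Moreover $e_i(\xi) = e_j(\zeta)$ implies $\xi = \zeta$.

The shape records in particular the formulas which do not mention $x$. So
\[
\pi_i(a_{e_0(t)}) = a_{e_i(t)}
\]
defines an isomorphism from $M(s_0)$ to $M(s_i)$, and it carries $p_0^*$ to $p_i^*$. The shape also records $b$, and each $e_i$ is the identity on $\omega$. So for $X \subseteq \delta$, the condition $e_i(t) \in W(e_i[X])$ does not depend on $i$, and it implies that $t$ is built from $X \cup \omega$. Hence
\begin{equation}\label{coherent}
\begin{gathered}
\pi_i \text{ maps } M(e_0[X]) \text{ onto } M(e_i[X]), \text{ and}\\
\pi_i, \pi_j \text{ agree on } M(e_0[X]) \text{ whenever } e_i, e_j \text{ agree on } X.
\end{gathered}
\end{equation}

We now arrange these maps in an array. Let $n$ be the set of equivalence relations on $r$, and let $m$ be the power set of $r$. Define $\eta_i \in {}^n m$ by letting $\eta_i(E)$ be the $E$-class of $i$, and put $\Lambda = \{\eta_i : i < r\}$. For $\xi < \delta$ and $u \subseteq n$ let
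\[
E_\xi = \{(i,j) : e_i(\xi) = e_j(\xi)\} \in n, \qquad X_u = \{\xi < \delta : E_\xi \in u\}.
\]
An ordinal $y \in \bigcup_i s_i$ has the same position $\xi$ in every $s_i$ which contains it, and $\{i : y \in s_i\}$ is a class of $E_\xi$. Put $h(y) = (E_\xi, \{i : y \in s_i\}) \in n \times m$. Then $h(y)$ belongs to $\eta_i\rest u$ exactly when $E_\xi \in u$ and $y \in s_i$. In other words,
\[
h^{-1}[\eta_i \rest u] = e_i[X_u].
\]

Let $N_\sigma = M(h^{-1}[\sigma])$ for $\sigma \in \mathcal P_\Lambda$, and let $M_u = N_{\eta_0\rest u}$ for $u \subseteq n$. Preimages preserve intersections, so both systems are non-forking diagrams of models by Theorem~\ref{diagram}. If $\eta_i\rest u = \eta_j\rest u$, then $e_i$ and $e_j$ agree on $X_u$. So by \eqref{coherent}, the maps $\pi_{\eta_i\rest u} = \pi_i\rest M_u$ are well defined, and make $(N_\sigma)$ a $(\Lambda,\overline M)$-array.

Here $M_n = M(s_0)$, $M_\emptyset = N_\emptyset = M(\emptyset) \supseteq C$, and $|\Lambda| \le r$. By type amalgamation, $\bigcup_i p_i^*$ does not fork over $M(\emptyset)$. It contains a complete type over $M(\emptyset)$ which does not fork over $C$, so by transitivity it does not fork over $C$. Thus $\bigcup_i p_i \in \Gamma(A,C)$.
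\end{proof}

\section{Conclusion}\label{conclusion}

In the next two lemmas we work in the extension given by Theorem~\ref{forcing}. It has the same cardinals, cofinalities and $\omega_1$-sequences of ordinals as $V$, so it satisfies
\[
2^{\aleph_1} = \aleph_2, \qquad \cof(\lambda_r) = \omega_1, \qquad \lambda_r^{\aleph_0} = \lambda_r, \qquad \lambda_r^{\aleph_1} = \lambda_r^+.
\]
In particular each $(\aleph_2,\lambda_r)$ is a nice pair.

\begin{lemma}\label{positive}
If $T$ is simple with $<(r+1)$-type amalgamation, then $\SP_T(\lambda_r,\aleph_2)$ holds.
\end{lemma}

\begin{proof}
Let $M \models T$ have size $\lambda_r$, and let $C \subseteq M$ be countable. Then $\Gamma(M,C)$ is a closed family on a set of size $\lambda_r$, so it has at most $\lambda_r^+$ members. It is good by Theorem~\ref{labelling} and Lemma~\ref{small}. By Theorem~\ref{forcing}(A) it is covered by $\aleph_2$ directed subfamilies, and the union of each of these is consistent. So $\aleph_2$ elements suffice to realize all members of $\Gamma(M,C)$.

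There are $\lambda_r$ choices of $C$, and by local character every type over $M$ of size at most $\aleph_1$ belongs to some $\Gamma(M,C)$. Hence all these types are realized in one elementary extension of $M$ of size $\lambda_r$. Repeat this $\omega_2$ times, taking unions at limits and at the end. The result is $\aleph_2$-saturated and has size $\lambda_r$.
\end{proof}

\begin{lemma}\label{negative}
$\SP_{T_{r+1,r}}(\lambda_r,\aleph_2)$ fails.
\end{lemma}

\begin{proof}
Take $R$ from Theorem~\ref{forcing}(B). For $v \in {}^r\lambda_r$ and $\gamma < \omega_1$ put
\[
v^\gamma = \{(\gamma,i,v(i)) : i < r\}.
\]
Let $H$ be the $r$-graph on $\omega_1 \times r \times \lambda_r$ whose edges are the sets $v^\gamma$ with $v \in R$ and $\gamma < \omega_1$. Among any $r+1$ vertices, two have the same middle coordinate and so lie in no common edge. Thus $H$ is clique-free, and is a substructure of a model of $T_{r+1,r}$ of size $\lambda_r$. Suppose this model has an $\aleph_2$-saturated elementary extension $N$ of size $\lambda_r$. Write $N = \bigcup_{\gamma < \omega_1} N_\gamma$, where $0 < |N_\gamma| < \lambda_r$.

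Say that $x$ \emph{caps} an $r$-element set $e$ if $\{x\} \cup d$ is an edge for each $(r-1)$-element set $d \subseteq e$. No element of $N$ caps an edge, since this would give a clique.

We claim that for each $\gamma$ there is $u_\gamma \in {}^r\lambda_r \setminus R$ such that no element of $N_\gamma$ caps $e_\gamma = (u_\gamma)^\gamma$. If not, there is $c : {}^r\lambda_r \to N_\gamma$ such that $c(w)$ caps $w^\gamma$ whenever $w \notin R$. Take $v, w_0,\dots,w_{r-1}$ for $c$ as in Theorem~\ref{forcing}(B). Each $(r-1)$-element subset of $v^\gamma$ lies in some $w_i^\gamma$. So the common value $c(w_i)$ caps the edge $v^\gamma$, which is impossible.

Now add a new vertex $x$ to $H$, with just the edges needed for $x$ to cap every $e_\gamma$. A clique would consist of $x$ and an edge $v^\gamma$ of $H$ capped by $x$. Every $(r-1)$-element subset of $v^\gamma$ would then lie in $e_\gamma$, giving $v = u_\gamma$, whereas $v \in R$ and $u_\gamma \notin R$. So there is no clique, and by Fact~\ref{hyper} the formulas ``$x$ caps $e_\gamma$'', for $\gamma < \omega_1$, form a consistent type. It has $\aleph_1$ parameters, and no element of any $N_\gamma$ realizes it. This contradicts the saturation of $N$.
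\end{proof}

\begin{theorem}\label{main}
Assume $\GCH$. Some $\aleph_2$-closed, $\aleph_3$-c.c.\ forcing notion forces both of the following.
\begin{itemize}
\item[(A)] If $3 \le k < \omega$ and $T$ is simple with $<k$-type amalgamation, then $T_{k,k-1} \nleq_{\SP} T$. The nice pair $(\aleph_2, \aleph_{\omega_1 \cdot (k-1)})$ is a witness.
\item[(B)] A theory is $\le_{\SP}$-maximal if and only if it is not simple.
\end{itemize}
\end{theorem}

\begin{proof}
Use the forcing of Theorem~\ref{forcing}. Part (A) is Lemmas~\ref{positive} and~\ref{negative} with $r = k-1$. For (B), a non-simple theory lies above every theory, by Theorem~\ref{nonsimple}. A simple theory does not lie above $T_{3,2}$, by (A) and Example~\ref{examples}(A), and so it lies strictly below the non-simple theories.
\end{proof}

No smaller $\theta$ can replace $\aleph_2$ in (A). Indeed, a nice pair with $\theta \le \aleph_1$ has $\lambda^{<\theta} = \lambda$, and then $\SP_T(\lambda,\theta)$ holds for all $T$.

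\begin{corollary}
In the same extension, $T_{j+1,j} \nleq_{\SP} T_{k+1,k}$ whenever $2 \le j < k < \omega$. So $\le_{\SP}$ has infinitely many classes there.
\end{corollary}

\begin{proof}
By Example~\ref{examples}(B), $T_{k+1,k}$ has $<k$-type amalgamation, and hence $<(j+1)$-type amalgamation. Apply Theorem~\ref{main}(A).
\end{proof}

\end{document}
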